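\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\hx}{\hat x}
\newcommand{\hk}{\hat k}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}

\title{Massive Flat Space Physics from an Integer Tower of AdS Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Slicing flat space by hyperboloids turns a flat space action into a family of actions on AdS and dS. We carry out this reduction exactly for a massive scalar in every dimension $d+2\ge3$ and every indefinite signature, including Minkowski and Klein space. The principal series is not enough. Inside the lightcone the reduced theory also contains one field of each integer weight $\D>d/2$, and a recently proposed massive action without these fields disagrees with the flat space action. The Feynman prescription becomes a rank one imaginary mass matrix in each parity sector, and the resulting reduced action yields the flat space propagator. In Minkowski space the integer tower vanishes on free solutions and has exactly the standard AdS propagators, while in Klein space it is excited on shell. All boundary modes of the reduced fields are lightcone data. In particular, the massive mode for which no geometric meaning was known is, on shell, a Mellin transform of the field along the antipodal ray of the past lightcone.
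\end{abstract}

\section{Introduction}

The AdS/CFT correspondence is our most precise description of quantum gravity, and it is natural to ask how much of it survives in flat space. One approach starts from the orbits of the Lorentz group. These are copies of AdS and dS, so a flat space field can be expanded in fields on a unit hyperboloid, each with its own boundary dictionary \cite{dBS,CFS}. This idea underlies the conformal bases for scattering amplitudes \cite{PSS,PS}, celestial correlators defined by radial Mellin transforms \cite{ST,IST}, and holographic renormalization of on-shell flat actions \cite{HT}. It also applies in $(2,2)$ signature Klein space, whose slices are AdS$_3/\mathbb Z$ \cite{torus,MSW}, and it has recently been extended to spinors \cite{AB}. The weights in these radial reductions typically lie on the principal series $\D=d/2+i\la$.

Melton \cite{Melton} recently took the reduction off shell. For a massless scalar in 4D Minkowski or Klein space, he rewrote the action as a continuum of principal series actions on the slices, coupled by a term on the lightcone. He identified the two boundary modes of each reduced field with data on the lightcone and at null infinity. For a massive scalar he proposed a similar action in Minkowski space, again with principal series fields only, and left the meaning of one boundary mode open. Massive fields in Klein space were not treated.

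In this paper we derive the exact reduced action of a massive scalar in $\mathbb R^{p,q}$, for all $p,q\ge1$ with $p+q=d+2\ge3$. The result is Equation \eqref{eq:main}. Besides the principal series, it contains one field inside the lightcone for every integer $\D>d/2$, with parity $(-1)^{\D-p}$ under $x\to-x$. We show that a diagonal reduction with nonnegative weights cannot use the principal series alone, and we find the term that is missing from the massive calculation of \cite{Melton}. The integer weights are fixed by requiring that free waves solve the reduced equations without sources.

The new action has three further consequences. First, it accounts for timelike infinity. The Feynman boundary condition adds a mass matrix that is local on the slice, and the unique stationary point in the presence of a source is the one given by the flat Feynman propagator. Second, the tower has a sharp physical signature. In Minkowski space its two-point functions are exactly those of decoupled AdS fields, and in Klein space it carries part of a generic free solution. Third, every boundary mode is a Mellin transform of the field on the lightcone. Translated to the variables of \cite{Melton}, this identifies the remaining massive mode.

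Several ingredients are known. The lightcone term in position space is that of \cite{Melton}. The radial eigenfunction expansion inside the lightcone is due to Titchmarsh \cite{Titchmarsh}. It has been used in Liouville quantum mechanics \cite{KT,FS}, where its boundary parameter is arbitrary; see also \cite{DL}. The discrete series of hyperboloids with several time directions, and their relation to Fourier analysis in the ambient space, go back to \cite{Strichartz,RS}. The Minkowski propagator was decomposed into harmonic functions on the slices in \cite{IST}, using analytically continued radial profiles. That decomposition is not an off-shell diagonalization of the action and does not conflict with our obstruction.

Section \ref{sec:bkgd} describes the slicing, the off-shell fields and their action. Section \ref{sec:massive} gives the obstruction, the field reduction, its boundary limits and the reduced action. Section \ref{sec:recon} recovers the flat space equations of motion and propagator, and then specializes to Minkowski and Klein space.

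\section{Background}\label{sec:bkgd}

\subsection{Hyperbolic Slices}

Let $\mathbb R^{p,q}$ have $p$ timelike and $q$ spacelike directions, and fix $m>0$. We write $M_+$ for the region $x^2<0$ and $M_-$ for the region $x^2>0$. In $M_\pm$ we set $x=\tau\hx$, with $\tau>0$ and $\hx$ on the unit hyperboloid $H_\pm=\{\hx^2=\mp1\}$. These are parametrized by
\begin{equation}
\hx_+=(\omega\cosh\rho,\;n\sinh\rho),\qquad \hx_-=(\omega\sinh\rho,\;n\cosh\rho),
\end{equation}
where $\rho\ge0$, $\omega\in S^{p-1}$ and $n\in S^{q-1}$. In Minkowski space $\omega=\pm1$, so $H_+$ consists of the future and past copies of Euclidean AdS$_{d+1}$, and $H_-$ is dS$_{d+1}$. In Klein space both slices are AdS$_3/\mathbb Z$, up to the sign of the metric.

The volume element is $\tau^{d+1}d\tau\,d\hx$. Let $\Box_\pm$ be the wave operator of the induced metric on $H_\pm$, and put $\psi=\tau^{d/2}\phi$. Then
\begin{equation}\label{eq:split}
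\tau^{d/2+2}(\Box-m^2)\phi=\Big[\Box_\pm\pm\Big(\frac{d^2}{4}+L_\pm\Big)\Big]\psi,
\qquad L_\pm=-(\tau\partial_\tau)^2\mp m^2\tau^2 .
\end{equation}
Radial inner products and norms will always refer to $L^2(d\tau/\tau)$.

\subsection{Approaching the Lightcone}

The lightcone consists of the points $r\xi$ with $r\ge0$ and $\xi=(\omega,n)$. Setting $\tau=2re^{-\rho}$ gives
\begin{equation}\label{eq:approach}
\tau\hx_\pm=r\big((1\pm e^{-2\rho})\,\omega,\;(1\mp e^{-2\rho})\,n\big)\longrightarrow r\xi\qquad(\rho\to\infty).
\end{equation}
In this limit $d\hx\sim2^{-d}e^{d\rho}d\rho\,d\xi$. The invariant measure on the cone is $\delta(x^2)\,d^{d+2}x=\frac12r^{d-1}dr\,d\xi$.

An off-shell field may jump across the cone. We write $\phi^\pm$ for its restriction to $M_\pm$ and also for the corresponding limit on the cone. We will use the Mellin transforms
\begin{equation}\label{eq:O}
\cO^\pm_\D(\xi)=\int_0^\infty\frac{dr}{r}\,(2r)^\D\,\phi^\pm(r\xi),\qquad \mathrm{Re}\,\D>0,
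\end{equation}
and the antisymmetric pairing
\begin{equation}
\Omega(f,g)=\frac12\int r^d\,dr\,d\xi\,(f\partial_rg-g\partial_rf).
\end{equation}

\subsection{Approaching Timelike Infinity}\label{sec:inf}

Massive waves leave through $\tau=\infty$ in $M_+$, so the off-shell fields must include oscillating tails. Let $\cF$ be the space of complex fields of the form
\begin{equation}\label{eq:F}
\phi^-=f^-,\qquad \phi^+=f^++\tau^{-(d+1)/2}\sum_\pm e^{\pm im\tau}\,b_\pm(1/\tau,\hx).
\end{equation}
Here $f^\pm$ are two independent Schwartz functions on $\mathbb R^{p,q}$, and $b_\pm\in C_c^\infty([0,\infty)\times H_+)$. The tail vanishes near the lightcone.

We split each field into its even and odd parts under $PT:x\to-x$,
\begin{equation}
\phi_\s(x)=\tfrac12\big(\phi(x)+(-1)^\s\phi(-x)\big),\qquad \s=0,1.
\end{equation}
The data $A_\s(\hx)$ and $B_\s(\hx)$ at timelike infinity are defined by
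\begin{equation}\label{eq:AB}
\psi^+_\s=\sqrt{\frac{2}{\pi m\tau}}\,\big(A_\s\cos\vartheta_\s+B_\s\sin\vartheta_\s\big)+O(\tau^{-3/2}),
\end{equation}
\begin{equation}\label{eq:nu}
\vartheta_\s=m\tau-\frac{\pi\nu_\s}{2}-\frac\pi4,\qquad \nu_\s=\frac d2-q+\s .
\end{equation}

The reason for this phase is as follows. Consider a free wave packet
\begin{equation}\label{eq:packet}
\phi_a(x)=\int_{H_+}d\hk\;a(\hk)\,e^{im\hk\cdot x},\qquad a\in C_c^\infty(H_+).
\end{equation}
The phase is stationary only when $x$ is proportional to $\hk$. Hence $\phi_a$ and its derivatives decay faster than any power outside a small conic neighborhood of $\pm\,\mathrm{supp}\,a$. Inside that neighborhood the critical points are $\hk=\pm\hx$. Near them we write $\hk=\pm(\sqrt{1+y^2}\,\hx+y)$ with $y\cdot\hx=0$, so that $\hk\cdot\hx=\mp\sqrt{1+y^2}$. The vector $y$ has $q$ spacelike and $p-1$ timelike components. Since $\vartheta_0=m\tau+\pi(q-p+1)/4$, stationary phase gives
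\begin{equation}
\phi_a(\tau\hx)=\Big(\frac{2\pi}{m\tau}\Big)^{(d+1)/2}\Big[a(\hx)e^{-i\vartheta_0}+a(-\hx)e^{i\vartheta_0}+O(1/\tau)\Big].
\end{equation}
The expansion continues to all orders in $1/\tau$ and can be differentiated \cite[\S7.7]{Hormander}. Summing it with Borel's lemma leaves a Schwartz remainder, so $\phi_a\in\cF$. Taking even and odd parts,
\begin{equation}\label{eq:freeAB}
A_\s=(-i)^\s(2\pi)^{d/2+1}m^{-d/2}\,a_\s,\qquad B_\s=0 .
\end{equation}
Thus free waves obey the \emph{matching condition} $B_\s=0$, with $A_\s$ arbitrary. In Minkowski space this says that the outgoing state equals the incoming one. The \emph{Feynman condition}, that only $e^{-im\tau}$ appears at leading order, is $B_\s=-iA_\s$.

For radial functions with asymptotics \eqref{eq:AB}, the Wronskian at infinity gives
\begin{equation}\label{eq:radgreen}
\int_0^\infty\frac{d\tau}{\tau}\,(fL_+g-gL_+f)=\frac2\pi\,(B_fA_g-A_fB_g),
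\end{equation}
provided the Wronskian vanishes at $\tau=0$. This will always hold below, because one function vanishes there as a power and the other is bounded, with the same bounds after applying $\tau\partial_\tau$.

\subsection{The Flat Action}

For a discontinuous field, the prescription $\Theta\delta=\delta/2$ of \cite{Melton} gives
\begin{equation}
S=-\frac12\int_{M_+\cup M_-}\!\big((\partial\phi)^2+m^2\phi^2\big)+\frac12\int r^d\,dr\,d\xi\,(\phi^+-\phi^-)\,\partial_r(\phi^++\phi^-).
\end{equation}
For fields without a tail, integration by parts in $M_\pm$ produces the surface terms $\mp\frac12\int r^d\,dr\,d\xi\,\phi^\pm\partial_r\phi^\pm$. Therefore
\begin{equation}\label{eq:S}
S=\frac12\int_{M_+\cup M_-}\phi\,(\Box-m^2)\,\phi+\Omega(\phi^+,\phi^-).
\end{equation}
We take \eqref{eq:S} as the action on all of $\cF$. It converges absolutely, since $\Box-m^2$ improves the decay of a tail by $\tau^{-2}$. For $\phi,\chi\in\cF$ we have Green's identity
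\begin{equation}\label{eq:green}
\int_{M_+\cup M_-}\!(\phi\Box\chi-\chi\Box\phi)=2\Omega(\phi^+,\chi^+)-2\Omega(\phi^-,\chi^-)+\frac2\pi\sum_\s\int_{H_+}\!\big(B^\phi_\s A^\chi_\s-A^\phi_\s B^\chi_\s\big).
\end{equation}
For two Schwartz terms this is the divergence theorem. A term containing a tail is supported over a compact part of $H_+$, where $\Box_+$ is symmetric, and there it follows from \eqref{eq:split} and \eqref{eq:radgreen}.

\section{Massive Scalars}\label{sec:massive}

\subsection{The Principal Series Is Incomplete}\label{sec:nogo}

Take $\psi=f(\tau)Y(\hx)$ in $M_+$, with $f$ and $Y$ real, smooth and compactly supported. By \eqref{eq:split},
\begin{equation}
S=\frac12\|f\|^2\int_{H_+}Y\Big(\Box_++\frac{d^2}4\Big)Y+\frac12\langle f,L_+f\rangle\int_{H_+}Y^2 .
\end{equation}
Suppose that some radial transform $f\mapsto f_\la$ turned this into a diagonal sum of principal series actions,
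\begin{equation}
S=\frac12\int d\la\,N(\la)\,|f_\la|^2\int_{H_+}Y\Big(\Box_++\frac{d^2}4+\la^2\Big)Y,\qquad N\ge0 .
\end{equation}
The two functionals of $Y$ are linearly independent, so we would have $\langle f,L_+f\rangle=\int N\la^2|f_\la|^2\ge0$. However,
\begin{equation}
\langle f,L_+f\rangle=\int_0^\infty\frac{d\tau}{\tau}\big[(\tau f')^2-m^2\tau^2f^2\big],
\end{equation}
which tends to $-\infty$ at fixed $\|f\|$ when $f(\tau)$ is replaced by $f(\tau/R)$ and $R\to\infty$. No such transform exists. Any diagonal reduction with nonnegative weights must contain fields of arbitrarily large positive mass squared on $H_+$.

The interior term in Section 4.3 of \cite{Melton} has the excluded form, with $N\propto\sinh(\pi\la)/\la$, and we can locate the discrepancy. That work sets $d=2$ and expands
\begin{equation}\label{eq:Jbasis}
\psi=\int_{-\infty}^\infty\frac{d\la}{2\pi}\,J_{-i\la}(m\tau)\,\Phi_\la(\hx).
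\end{equation}
For $\mathrm{Re}(\mu+\mu')>0$, Equation \eqref{eq:radgreen} gives $\int_0^\infty\frac{dt}{t}J_\mu J_{\mu'}=\frac2\pi\sin\frac{\pi(\mu-\mu')}2/(\mu^2-\mu'^2)$. The overlap of two profiles is therefore
\begin{equation}\label{eq:kernel}
\int_0^\infty\frac{d\tau}{\tau}J_{-i\la_1}(m\tau)J_{-i\la_2}(m\tau)=\frac2\pi\,\frac{\sinh\frac\pi2(\la_1-\la_2)}{\la_1-\la_2}\;\frac{i}{\la_1+\la_2+i0}.
\end{equation}
Keeping only the residue at $\la_2=-\la_1$ gives the action of \cite{Melton}, but \eqref{eq:kernel} is not supported there.

To see the difference, take $\Phi_\la=g(\la)e^{i\la T}Y(\hx)$ with $g\in C_c^\infty(\mathbb R\setminus\{0\})$ and $g(-\la)=\overline{g(\la)}$. The residue formula gives an action that is independent of $T$ and generically nonzero. In the exact action, $ie^{isT}/(s+i0)$ with $s=\la_1+\la_2$ tends to $2\pi\delta(s)$ as $T\to-\infty$ and to zero as $T\to+\infty$. The residue formula is thus recovered for packets at $m\tau\ll1$, but it fails in general.

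\subsection{Field Reductions}

We now diagonalize $L_\pm$. Throughout, $\mu=\D-d/2$, so that $\mu=i\la$ on the principal series. We write $\int[d\D]=\int_0^\infty d\la/2\pi$.

Outside the lightcone, $L_-$ is diagonalized by the unitary Kontorovich--Lebedev transform \cite{Titchmarsh}. With the measure $[d\D]$, its normalized profiles are
\begin{equation}
u^-_\D(\tau)=\frac{2K_{i\la}(m\tau)}{|\G(i\la)|},\qquad L_-u^-_\D=\la^2u^-_\D .
\end{equation}

Inside the lightcone we work in one parity sector and abbreviate $\nu=\nu_\s$. The operator $L_+$ is limit point at $\tau=0$ and limit circle at $\tau=\infty$. The real boundary condition $B=0$ makes it self-adjoint. Its expansion is known \cite{Titchmarsh,FS}, and we derive the normalizations that we need.

Put $\delta_\mu=\pi(\mu-\nu)/2$. The Bessel function $J_\mu(m\tau)$ has $(A,B)=(\cos\delta_\mu,\sin\delta_\mu)$. Hence the solution of $L_+Z=-\mu^2Z$ with $(A,B)=(1,0)$ is
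\begin{equation}\label{eq:Z}
Z_\mu=\frac{\sin\frac{\pi(\mu+\nu)}2\,J_\mu(m\tau)+\sin\frac{\pi(\mu-\nu)}2\,J_{-\mu}(m\tau)}{\sin\pi\mu},
\end{equation}
which is even and entire in $\mu$. The Wronskian is $Z_\mu\,\tau\partial_\tau J_\mu-J_\mu\,\tau\partial_\tau Z_\mu=\frac2\pi\sin\delta_\mu$. For $\mathrm{Re}\,\mu>0$ the resolvent $(L_++\mu^2)^{-1}$ therefore has kernel
\begin{equation}
R_\mu(\tau,\tau')=\frac\pi2\,\frac{J_\mu(m\tau_<)\,Z_\mu(\tau_>)}{\sin\delta_\mu}.
\end{equation}

The poles of $R_\mu$ lie at $\mu>0$ with $\mu-\nu\in2\mathbb Z$. At such a point $Z_\mu=\cos\delta_\mu\,J_\mu$, and the residue in $\mu^2$ is the projector $2\mu\,Z_\mu(\tau)Z_\mu(\tau')$. By \eqref{eq:nu}, the corresponding weights form the set
\begin{equation}\label{eq:tower}
\boxed{\;T_\s=\{\D\in\mathbb Z:\ \D>d/2,\ \ \D\equiv p+\s \!\!\pmod 2\}.\;}
\end{equation}
Across the continuous spectrum, \eqref{eq:Z} gives
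\begin{equation}
\frac{\la}{\pi i}\,(R_{-i\la}-R_{i\la})=\frac{\la\sinh\pi\la}{\cosh\pi\la-\cos\pi\nu}\,Z_{i\la}(\tau)Z_{i\la}(\tau').
\end{equation}
There is no square integrable solution at $\mu=0$. By Stone's formula, the real profiles
\begin{equation}\label{eq:w}
u^+_{\s\D}=w_{\s\D}Z_\mu,\qquad
w_{\s\D}^2=\begin{cases}\dfrac{2\pi\la\sinh\pi\la}{\cosh\pi\la-\cos\pi\nu_\s}&\D=d/2+i\la,\\[2ex] 2\mu&\D\in T_\s,\end{cases}
\end{equation}
with $w>0$, are complete and orthonormal for the measure
\begin{equation}
\int[d\D]_\s=\int[d\D]+\sum_{\D\in T_\s}.
\end{equation}

We define the reduced fields by
\begin{equation}\label{eq:reduce}
\phi^\pm_{\s\D}(\hx)=\int_0^\infty\frac{d\tau}{\tau}\,u^\pm_{\s\D}(\tau)\,\tau^{d/2}\phi^\pm_\s(\tau\hx),
\end{equation}
where $u^-$ does not depend on $\s$. The integral converges absolutely for every $\phi\in\cF$, whatever the value of $B_\s$. The inverse, in $L^2(d\tau/\tau)$, is
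\begin{equation}\label{eq:inverse}
\psi^+_\s=\int[d\D]_\s\,u^+_{\s\D}\,\phi^+_{\s\D},\qquad \psi^-_\s=\int[d\D]\,u^-_\D\,\phi^-_{\s\D}.
\end{equation}
Each integer $\D>d/2$ occurs in exactly one parity sector. We suppress the label $\s$ when no confusion can arise.

\subsection{Boundary Limits}

The power series of the Bessel functions give, on the principal series,
\begin{equation}
u^\pm_\D=c^\pm\tau^{i\la}+\overline{c^\pm}\,\tau^{-i\la}+O(\tau^2),\qquad
c^-=\Big(\frac m2\Big)^{i\la}\frac{\G(-i\la)}{|\G(i\la)|},\qquad c^+=e^{i\gamma_\s}c^-,
\end{equation}
where
\begin{equation}\label{eq:gamma}
e^{i\gamma_\s}=-\frac{\sin\frac\pi2(\nu_\s+i\la)}{|\sin\frac\pi2(\nu_\s+i\la)|}.
\end{equation}
For the tower,
\begin{equation}
u^+_\D=c_\D\tau^\mu+O(\tau^{\mu+2}),\qquad c_\D=\cos\delta_\mu\,\frac{\sqrt{2\mu}\,(m/2)^\mu}{\G(1+\mu)}.
\end{equation}
At fixed $\D$ these error bounds hold for all $\tau>0$, because the profiles are bounded.

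Now put $\tau=2re^{-\rho}$ in \eqref{eq:reduce}. For large $\rho$ the tail is absent. By \eqref{eq:approach}, the field differs from $\phi^\pm(r\xi)$ by $O(e^{-2\rho}(1+r)^{-N})$ for every $N$. Integrating term by term, we find on the principal series
\begin{equation}\label{eq:modes}
\boxed{\;\begin{gathered}
\phi^\pm_\D=\alpha^\pm_\D\,e^{-\D\rho}+\beta^\pm_\D\,e^{(\D-d)\rho}+O(e^{-(d/2+2)\rho}),\\
\alpha^\pm_\D=c^\pm\,\cO^\pm_\D,\qquad \beta^\pm_\D=\overline{c^\pm}\,\cO^\pm_{d-\D},
\end{gathered}\;}
\end{equation}
and for the tower
\begin{equation}\label{eq:towermodes}
\boxed{\;\phi^+_\D=c_\D\,\cO^+_\D\,e^{-\D\rho}+O(e^{-(\D+2)\rho}).\;}
\end{equation}
The same estimates hold for $\rho$ derivatives. Both modes of a principal series field are thus Mellin transforms of the lightcone data, at the weights $\D$ and $d-\D$. Each tower field has only the normalizable mode, and its boundary value is an integer moment of the same data. These statements hold off shell.

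For the wave packet \eqref{eq:packet}, the $r$ integral gives
\begin{equation}
\cO_\D(\xi)=2^\D\,\G(\D)\int_{H_+}d\hk\;\frac{a(\hk)}{(-im\hk\cdot\xi+0)^\D}.
\end{equation}
In Minkowski space, the two sheets of $H_+$ contribute the massive conformal primary coefficients of \cite{PSS,PS} for the two signs of the frequency.

\subsection{Timelike Infinity Terms}

Applying \eqref{eq:radgreen} to $u^+_\D$ and $\psi$ gives
\begin{equation}\label{eq:Lpsi}
(L_+\psi)_\D=-\mu^2\phi^+_\D-\frac2\pi\,w_\D B .
\end{equation}
A violation of the matching condition therefore acts as a bulk source for every field on $H_+$. This is what selects the tower \eqref{eq:tower}. The radial expansion exists for any real $\nu$. But if $\nu\not\equiv\nu_\s\pmod2$, the coefficient $B$ of a free wave becomes a nonzero multiple of $a_\s$, and its reduced fields do not obey free equations.

The data at infinity can be recovered from the reduced fields. The left side of \eqref{eq:Lpsi} is square summable, because $L_+\psi=O(\tau^{-1/2})$ at infinity. Hence $B=-\frac\pi2\lim\mu^2\phi^+_\D/w_\D$ as $\D\to\infty$ along the tower.

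To find $A$, choose $\mu_0>0$ with $\cos\delta_{\mu_0}=0$, and let $v=J_{\mu_0}(m\tau)$. It has $A_v=0$ and $B_v=\pm1$. Equation \eqref{eq:Lpsi} applied to $v$ gives $v_\D=\frac2\pi w_\D B_v/(\mu_0^2-\mu^2)$, while \eqref{eq:radgreen} gives $\langle v,(L_++\mu_0^2)\psi\rangle=\frac2\pi B_vA$. Parseval's identity turns the latter equation into the absolutely convergent formula
\begin{equation}\label{eq:Apre}
A=\int[d\D]_\s\Big(w_\D\phi^+_\D-\frac2\pi\,B\,\frac{w_\D^2}{\mu_0^2-\mu^2}\Big).
\end{equation}

Let $\int_\Lambda$ denote the restriction to $|\mu|<\Lambda$ of both the integral and the sum. In the second term of \eqref{eq:Apre}, the continuum and the tower each diverge as $\log\Lambda$. We claim that they cancel, with no finite remainder. Consider
\begin{equation}
F(\mu)=\frac{\pi\mu\cot\delta_\mu}{\mu_0^2-\mu^2}.
\end{equation}
It is regular at $\mu_0$ and on the imaginary axis. Its residues at the tower points are $w_\D^2/(\mu_0^2-\mu^2)$. On the imaginary axis, $F(i\la)+F(-i\la)=w_\D^2/(\mu_0^2+\la^2)$. Integrating around the right half of the disc $|\mu|\le\Lambda$, with $\Lambda$ midway between two poles, gives
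\begin{equation}
\int_\Lambda[d\D]_\s\,\frac{w_\D^2}{\mu_0^2-\mu^2}=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}d\varphi\;\mu F(\mu)\Big|_{\mu=\Lambda e^{i\varphi}}.
\end{equation}
The integrand is uniformly bounded and tends to $i\pi\,\mathrm{sgn}\,\varphi$, so the integral tends to zero. Other values of $\Lambda$ change the left side by $O(1/\Lambda)$. We obtain the sum rule
\begin{equation}\label{eq:A}
\boxed{\;A_\s(\hx)=\lim_{\Lambda\to\infty}\int_\Lambda[d\D]_\s\;w_{\s\D}\,\phi^+_{\s\D}(\hx).\;}
\end{equation}
By the Cauchy--Schwarz inequality, the truncated sums are bounded by a constant times $\|(L_++\mu_0^2)\psi\|+|B|$. They are therefore locally bounded in $\hx$, uniformly in $\Lambda$.

\subsection{The Reduced Action}

The action splits into the two parity sectors. Let $\Psi$ denote the left side of \eqref{eq:split}. The bulk term of \eqref{eq:S} is $\frac12\int d\hx\int\frac{d\tau}\tau\,\psi\Psi$. Using \eqref{eq:Lpsi} and $\D(\D-d)=\mu^2-d^2/4$, the radial transforms of $\Psi$ are
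\begin{equation}\label{eq:Psi}
\Psi^+_\D=\big(\Box_+-\D(\D-d)\big)\phi^+_\D-\frac2\pi w_\D B,\qquad
\Psi^-_\D=\big(\Box_-+\D(\D-d)\big)\phi^-_\D .
\end{equation}
For $\phi\in\cF$, the radial norms are locally bounded in $\hx$ and obey $\|\psi\|=O(e^{-d\rho/2})$ and $\|\Psi\|=O(e^{-(d/2+2)\rho})$. Their product is integrable against $d\hx$. We may therefore apply Parseval's identity at each $\hx$ and exchange the $\hx$ and $\D$ integrals.

The term in \eqref{eq:Psi} containing $B$ contributes $-\frac1\pi\int d\hx\,B\int_\Lambda[d\D]_\s\,w_\D\phi^+_\D$. Since $B$ has compact support, \eqref{eq:A} and dominated convergence show that this tends to $-\frac1\pi\int d\hx\,AB$.

For the lightcone term, Mellin inversion gives $r^{d/2}\phi^\pm(r\xi)=2^{-d/2}\int_{-\infty}^\infty\frac{d\la}{2\pi}(2r)^{-i\la}\cO^\pm_\D$. It follows that
\begin{equation}\label{eq:Omega}
\Omega(\phi^+,\phi^-)=2^{-d}\int[d\D]\;i\la\int d\xi\,\big(\cO^+_\D\cO^-_{d-\D}-\cO^+_{d-\D}\cO^-_\D\big).
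\end{equation}
We express this through the boundary modes using \eqref{eq:modes}. Collecting terms, every $\phi\in\cF$ satisfies
\begin{equation}\label{eq:main}
\boxed{\;\begin{aligned}
S={}&\frac12\sum_\s\lim_{\Lambda\to\infty}\int_\Lambda[d\D]_\s\int_{H_+}d\hx\;\phi^+_{\s\D}\big(\Box_+-\D(\D-d)\big)\phi^+_{\s\D}\\
&+\frac12\sum_\s\int[d\D]\int_{H_-}d\hx\;\phi^-_{\s\D}\big(\Box_-+\D(\D-d)\big)\phi^-_{\s\D}\\
&+2^{-d}\sum_\s\int[d\D]\;i\la\int d\xi\,\big(e^{-i\gamma_\s}\alpha^+_{\s\D}\beta^-_{\s\D}-e^{i\gamma_\s}\beta^+_{\s\D}\alpha^-_{\s\D}\big)\\
&-\frac1\pi\sum_\s\int_{H_+}d\hx\;A_\s B_\s .
\end{aligned}\;}
\end{equation}
No oscillatory terms have been dropped. The second line agrees with the exterior term of \cite{Melton} after a rescaling of the fields and an integration by parts.

Under the matching condition the last line vanishes and the first converges absolutely. The action is then diagonal in $\D$. Under the Feynman condition the last line becomes
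\begin{equation}\label{eq:SF}
\boxed{\;S_F=\frac i\pi\sum_\s\int_{H_+}d\hx\,\Big(\lim_{\Lambda\to\infty}\int_\Lambda[d\D]_\s\;w_{\s\D}\,\phi^+_{\s\D}\Big)^2 .\;}
\end{equation}
This is an imaginary mass matrix, local on $H_+$ and of rank one in each parity sector.

In four dimensions, the quantities entering \eqref{eq:main} are as follows.
\begin{center}
\begin{tabular}{llccc}
\hline
Signature & $PT$ & Tower $T_\s$ & $w^2$ on the principal series & $e^{i\gamma_\s}$\\
\hline
Minkowski & even & $3,5,7,\dots$ & $2\pi\la\coth(\pi\la/2)$ & $i$\\
Minkowski & odd & $2,4,6,\dots$ & $2\pi\la\tanh(\pi\la/2)$ & $1$\\
Klein & even & $2,4,6,\dots$ & $2\pi\la\tanh(\pi\la/2)$ & $1$\\
Klein & odd & $3,5,7,\dots$ & $2\pi\la\coth(\pi\la/2)$ & $-i$\\
\hline
\end{tabular}
\end{center}

\section{Reconstructing Flat Physics}\label{sec:recon}

\subsection{Propagation Across the Lightcone}

Impose either the matching condition or the Feynman condition, and add a Schwartz source $\int\cJ\phi$. Let $\cJ^\pm_\D$ be the radial transforms of $\tau^{d/2+2}\cJ$. Since \eqref{eq:main} equals \eqref{eq:S}, we can compute its variation with Green's identity \eqref{eq:green}:
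\begin{equation}
\delta S=\int_{M_+\cup M_-}\!\delta\phi\,(\Box-m^2)\phi+\Omega(\phi^+-\phi^-,\delta\phi^++\delta\phi^-)+\frac1\pi\sum_\s\int_{H_+}(B_\s\delta A_\s-A_\s\delta B_\s).
\end{equation}
The last term vanishes under both conditions. The first gives the field equation away from the cone. The second gives $\partial_r[r^{d/2}(\phi^+-\phi^-)]=0$, and boundedness at $r=0$ then forces $\phi^+=\phi^-$ on the cone. The radial and Mellin transforms are injective, so the stationary points are exactly the solutions of
\begin{equation}\label{eq:eom}
\boxed{\;\begin{aligned}
\big(\Box_+-\D(\D-d)\big)\phi^+_\D&=\tfrac2\pi w_\D B-\cJ^+_\D,&\qquad \alpha^+_\D&=e^{i\gamma}\alpha^-_\D,\\
\big(\Box_-+\D(\D-d)\big)\phi^-_\D&=-\cJ^-_\D,&\qquad \beta^+_\D&=e^{-i\gamma}\beta^-_\D .
\end{aligned}\;}
\end{equation}
The gluing conditions on the right apply to the principal series.

They can also be seen one weight at a time. Varying the kinetic term on $H_\pm$ in \eqref{eq:main} leaves the surface term $\pm2^{-d}i\la\int d\xi\,(\alpha^\pm\delta\beta^\pm-\beta^\pm\delta\alpha^\pm)$. Together with the variation of the third line, these terms reproduce \eqref{eq:Omega} evaluated on $\phi^+-\phi^-$ and $\delta\phi^++\delta\phi^-$. The tower fields decay too quickly to leave a surface term.

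Now take $\chi$ in \eqref{eq:green} to be a test function. The distribution $\Box\phi$ has no term on the cone precisely when $\Omega(\phi^+-\phi^-,\chi)=0$ for all $\chi$. Hence \eqref{eq:eom} is equivalent to
\begin{equation}
(\Box-m^2)\phi=-\cJ
\end{equation}
as an equation of distributions on all of $\mathbb R^{p,q}$.

We will use the following uniqueness statement twice: \emph{a homogeneous solution in $\cF$ with $A_\s=B_\s=0$ vanishes.} Its tail is $O(\tau^{-(d+3)/2})$, so it is square integrable. Its Fourier transform is then an $L^2$ function supported on the mass shell, which has measure zero.

It follows that no free solution is lost by imposing the matching condition. Let $\phi\in\cF$ be any homogeneous solution. Green's identity with $\chi=\phi_a$ for arbitrary $a$ gives $B_\s=0$. Subtracting the wave packet with the same $A_\s$ leaves zero. The source-free stationary points of the diagonal action are therefore precisely the wave packets \eqref{eq:packet}.

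\subsection{Two-Point Functions}

The two-point function of a quadratic action is defined by its linear response, $\phi=i\int\langle\phi\phi\rangle\cJ$. We compute this response for the reduced action with the term \eqref{eq:SF}. It suffices to take $\hat\cJ\in C_c^\infty$, since such sources are dense in Schwartz space. Consider
\begin{equation}\label{eq:feyn}
\phi_\cJ(x)=\int\frac{d^{d+2}k}{(2\pi)^{d+2}}\,\frac{e^{ik\cdot x}\,\hat\cJ(k)}{k^2+m^2-i0}.
\end{equation}

We first check that $\phi_\cJ$ lies in $\cF$ and obeys the Feynman condition. The part of $\hat\cJ$ supported away from the mass shell contributes a Schwartz function. Near the shell we write $k=\kappa\hk$, and the denominator becomes $-(\kappa+m)(\kappa-m+i0)$. The $\hk$ integral is a wave packet of mass $\kappa$, to which Section \ref{sec:inf} applies uniformly in $\kappa$. For smooth compactly supported $h$ and $\tau\to\infty$,
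\begin{equation}
\int d\kappa\,\frac{h(\kappa)e^{-i\kappa\tau}}{\kappa-m+i0}=-2\pi i\,h(m)e^{-im\tau}+O(\tau^{-\infty}),\qquad
\int d\kappa\,\frac{h(\kappa)e^{i\kappa\tau}}{\kappa-m+i0}=O(\tau^{-\infty}).
\end{equation}
Only the $e^{-im\tau}$ tail survives. Thus $\phi_\cJ\in\cF$ has $B_\s=-iA_\s$, and it is a stationary point.

It is the only one. The difference $\phi$ of two stationary points is a homogeneous solution with $B_\s=-iA_\s$. Green's identity for $\bar\phi$ and $\phi$ reads
\begin{equation}
0=\frac2\pi\sum_\s\int_{H_+}(\bar B_\s A_\s-\bar A_\s B_\s)=\frac{4i}\pi\sum_\s\int_{H_+}|A_\s|^2 .
\end{equation}
So $A_\s=B_\s=0$, and $\phi=0$. After reconstruction with \eqref{eq:inverse}, the reduced action therefore gives
\begin{equation}
\boxed{\;\langle\phi(x)\phi(y)\rangle=\int\frac{d^{d+2}k}{(2\pi)^{d+2}}\,\frac{-i\,e^{ik\cdot(x-y)}}{k^2+m^2-i0}\;}
\end{equation}
in every signature, including when $x$ and $y$ lie on opposite sides of the lightcone. In Klein space this is, up to normalization, the propagator obtained by canonical quantization in \cite{CHM}.

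\subsection{Minkowski Space}

\subsubsection{The Tower}

For $p=1$, the Laplacian $\Box_+$ is essentially self-adjoint, with spectrum $(-\infty,-d^2/4]$. A tower field is square integrable by \eqref{eq:towermodes}, and $\D(\D-d)>-d^2/4$. Equation \eqref{eq:eom} then shows that \emph{the tower vanishes on every free solution}. This is why it does not appear in on-shell treatments of Minkowski space.

Off shell it propagates. Let $G_\D=(-\Box_++\D(\D-d))^{-1}$ be the standard AdS bulk-to-bulk propagator. Fix $\D\in T_\s$ and a function $Y\in C_c^\infty(H_+)$ of parity $\s$, and put $j=(-\Box_++\D(\D-d))Y$. Such $j$ are dense among the $L^2$ functions of that parity. The coupling $\int_{H_+}j\,\phi^+_\D$ corresponds to the flat source $\cJ=\tau^{-d/2-2}u^+_\D\,j$, supported in $M_+$.

By \eqref{eq:split}, the function $\chi_1=\tau^{-d/2}u^+_\D Y$ solves $(\Box-m^2)\chi_1=-\cJ$. There is no extra term at the origin, where its flux is $O(\tau^\D)$. Its data at infinity are $A=w_\D Y$ and $B=0$. Let $\chi_2$ be the wave packet with the same $A$. Then $\chi=\chi_1-\chi_2$ is square integrable, and
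\begin{equation}
\frac{\hat\cJ}{k^2+m^2-i\epsilon}=\frac{k^2+m^2}{k^2+m^2-i\epsilon}\,\hat\chi\;\longrightarrow\;\hat\chi\qquad\text{in }L^2\text{ as }\epsilon\to0 .
\end{equation}
Thus $\chi$ is the Feynman response to $\cJ$. Since $\chi_2$ has no tower components, the component of $\chi$ with integer weight $\D'$ is $\delta_{\D\D'}Y=\delta_{\D\D'}G_\D j$. For $\hx$ and $\hat y$ on the same sheet, we obtain
\begin{equation}\label{eq:towerprop}
\boxed{\;\langle\phi^+_\D(\hx)\,\phi^+_{\D'}(\hat y)\rangle=-\frac i2\,\delta_{\D\D'}\,G_\D(\hx,\hat y),\qquad \D,\D'\in\mathbb Z,\quad \D,\D'>d/2.\;}
\end{equation}
The factor $1/2$ comes from the projection onto parity $\s$. In four dimensions $G_\D=e^{-(\D-1)\ell}/(4\pi\sinh\ell)$, where $\ell$ is the geodesic distance. The mass matrix \eqref{eq:SF} does not correct these correlators, and they are independent of $m$.

\subsubsection{The Second Boundary Mode}

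We now return to the variables of \cite{Melton}, with $(p,q)=(1,3)$. Here $\nu_0=-2$ and $\nu_1=-1$, so \eqref{eq:Z} and \eqref{eq:w} give
\begin{equation}
u^+_{0\D}=-|\G(1+i\la)|\,(J_{i\la}+J_{-i\la}),\qquad u^+_{1\D}=i\,|\G(1+i\la)|\,(J_{i\la}-J_{-i\la}).
\end{equation}
For a free solution the tower is absent. The continuum fields decay rapidly in $\la$, since each power of $L_+$ maps a wave packet to another wave packet. The reconstruction formula \eqref{eq:inverse} therefore takes the form \eqref{eq:Jbasis}, with
\begin{equation}\label{eq:Phi}
\Phi_{\pm\la}=-|\G(1+i\la)|\,\big(\phi^+_{0\D}\pm i\phi^+_{1\D}\big),\qquad\la>0 .
\end{equation}
In particular $\Phi_\la(\hx)=\Phi_{-\la}(-\hx)$, which relates the future and past sheets.

On the future sheet, write $\Phi_\la\sim\mathsf a_\la e^{-\D\rho}+\mathsf b_\la e^{(\D-2)\rho}$. These are the modes called $\alpha^+_\la$ and $\beta^+_\la$ in \cite{Melton}. We substitute \eqref{eq:modes} into \eqref{eq:Phi}, using $e^{i\gamma_0}=i$ and $e^{i\gamma_1}=1$. The even and odd parts of the field add in $\mathsf a_\la$ and subtract in $\mathsf b_\la$. With $\xi=(1,n)$, the result is
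\begin{equation}\label{eq:second}
\boxed{\;\begin{aligned}
\mathsf a_\la(n)&=\G(1-i\la)\Big(\frac m2\Big)^{i\la}\int_0^\infty\frac{dr}r\,(2r)^{1+i\la}\,\phi(r\xi),\\
\mathsf b_\la(n)&=\G(1+i\la)\Big(\frac m2\Big)^{-i\la}\int_0^\infty\frac{dr}r\,(2r)^{1-i\la}\,\phi(-r\xi).
\end{aligned}\;}
\end{equation}
The first line is the lightcone formula of \cite{Melton}. The second supplies the missing interpretation. On shell, the two boundary modes at a point of the celestial sphere record the field on the future and past halves of one null line through the origin.

As a check, take $\phi=e^{-imx^0}$ and evaluate the integrals with Abel regularization. Equation \eqref{eq:second} gives
\begin{equation}
\mathsf a_\la=-\mathsf b_\la=\frac2m\,|\G(1+i\la)|^2\,e^{-i\pi\D/2}.
\end{equation}
This is the relation between the two modes of the regular spherically symmetric solution $\sin(\la\rho)/\sinh\rho$ on $H_+$.

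\subsection{Klein Space}

In Klein space the slice has normalizable solutions of integer weight \cite{Strichartz,torus}. With $\omega=(\cos t,\sin t)$, the function
\begin{equation}
Y_\D=\frac{e^{i\D t}}{\cosh^\D\rho},\qquad \D=2,3,4,\dots,
\end{equation}
is smooth and satisfies $\Box_+Y_\D=\D(\D-2)Y_\D$. Its parity is $(-1)^\D$, which is the parity of the tower field of weight $\D$.

For a wave packet, put $g(\tau)=\int_{H_+}Y_\D\,\psi_\s$, with $\s\equiv\D\pmod2$. At fixed $\tau$ the packet decays rapidly on the slice, so we may integrate \eqref{eq:split} by parts and obtain $L_+g=-\mu^2g$. The data of $g$ at infinity are $(\int Y_\D A_\s,\,0)$, so $g=Z_\mu\int Y_\D A_\s$. We now take the radial inner product with $u^+_\D=w_\D Z_\mu$. The two integrals can be exchanged because $\|\psi\|=O(e^{-\rho})$ and $\D>1$. Using \eqref{eq:freeAB},
\begin{equation}
\boxed{\;\int_{H_+}Y_\D\,\phi^+_\D=\frac{(-i)^\s(2\pi)^2}{m\sqrt{2(\D-1)}}\int_{H_+}d\hk\;Y_\D(\hk)\,a(\hk).\;}
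\end{equation}
The right side is nonzero for generic $a$. Every field in the tower is therefore excited by free massive waves. In Klein space, the principal series fields of \eqref{eq:reduce} do not suffice even on shell.

\section{Discussion}

We have reduced the massive scalar action exactly to the unit hyperboloids, in any dimension above two and any indefinite signature. The reduced theory consists of a principal series continuum on both slices and one field of each integer weight $\D>d/2$ inside the lightcone. It reproduces the flat equations of motion and the Feynman propagator, and all of its boundary modes are lightcone data. The analysis covers the quadratic scalar action on the space $\cF$, and the antipodal formula \eqref{eq:second} is a statement about free solutions. We close with three directions that we have not pursued.

\begin{itemize}
\item[1)] In an interacting Minkowski theory, $B_\s$ measures the difference between incoming and outgoing data. Equation \eqref{eq:Lpsi} is kinematic, so this difference will source every tower field. It would be interesting to express massive amplitudes through the boundary values of the tower, whose propagators \eqref{eq:towerprop} are those of ordinary AdS fields.

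\item[2)] The quantization of AdS$_3/\mathbb Z$ in \cite{MSW} is unitary for principal series fields and sets aside the special representations at discrete masses. Those masses occur on shell for a massive Kleinian scalar, so they will have to be included in a massive version of that construction.

\item[3)] Radial reduction of massless spinning fields gives massive fields on the slices \cite{BS}. When the flat field is itself massive, its radial equation again has a Bessel form. We expect discrete towers in that case too, with weights fixed by the antipodal matching of free waves.
\end{itemize}

\end{document}
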